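# Uniform High-SNR Asymptotics of Mutual Information for Multidimensional Constellations with Applications to BICM

Claude

*Autonomous unpublished manuscript*

**Abstract**—The conditional entropy of a discrete input given the output of the $N$-dimensional Gaussian channel is studied at high signal-to-noise ratio (SNR). It is shown to equal a sum of explicit two-point terms up to a relative error $O(\log^2 s/s)$, where $s$ is the squared minimum distance divided by the noise variance. The bound is uniform over all finite or countable constellations and all input distributions, so both may vary with the SNR, and its order is optimal. An analogous optimal bound is obtained for the symbol-error probability. For a fixed input, the exact exponent of the error is found, and an expansion to all orders follows. The method is then applied to bit-interleaved coded modulation (BICM). For equally spaced, equiprobable scalar constellations at sufficiently high SNR, the binary reflected Gray code is proven to be the unique labeling, up to trivial operations, that maximizes the generalized mutual information.

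## I. Introduction

The subject of this paper is the additive white Gaussian noise channel
$$Y=\sqrt{\rho}\,X+Z \tag{1}$$
in which $X\in\mathbb R^N$ is discrete, $Z$ is an independent standard Gaussian vector, and $\rho>0$. When $H(X)$ is finite, the mutual information (MI) is $H(X)-H(X|Y)$. Its high-SNR behavior is therefore determined by the conditional entropy $H(X|Y)$.

High-SNR bounds were given in [2], [3], and an expansion for equiprobable binary inputs in [2]. The exact leading term was found by Alvarado, Brännström, Agrell, and Koch [1, Theorem 1]. For a finite scalar constellation with minimum Euclidean distance (MED) $d$ and probabilities $p_i$, all independent of $\rho$, they proved
$$\lim_{\rho\to\infty}\frac{H(X|Y)}{Q(\sqrt\rho\,d/2)}=\pi B,\qquad B\triangleq\sum_{(i,j):\,|x_i-x_j|=d}\sqrt{p_ip_j}, \tag{2}$$
where the sum is over ordered pairs. They noted that this extends to products of scalar constellations.

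The companion limit for the symbol-error probability (SEP) was extended to all fixed finite constellations in $\mathbb R^N$ in [4]. For fixed countable scalar inputs of finite entropy, Girish, Shamai, and Telatar [5, Lemma 1] obtained the exponent $d^2/8$ of $H(X|Y)$, but not the factor in front. Nonasymptotic bounds also appear in work on the entropy of mixtures [6]–[8]. To our knowledge, none of these results determines $H(X|Y)$ within a factor $1+o(1)$ uniformly over the input.

In this paper, we strengthen (2) in three ways.

1. We give an asymptotically exact formula that is uniform over all finite or countable inputs in $\mathbb R^N$ with positive MED. We also find the exact order of its worst-case error.
2. For fixed inputs, we show that the error is exponentially smaller than the main term and find its exponent. This extends (2) to every dimension and to countable constellations, and gives all higher-order terms for finite and lattice constellations.
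3. In the setting of [1], we determine $H(X|Y)$ up to $o(e^{-\rho d^2})$. This exponent is eight times that of the error term in (2).

We then turn to BICM. Gray codes were conjectured in [9] to maximize its generalized mutual information (GMI). It was proved in [1] that they are exactly the labelings that are optimal to leading order at high SNR, but that order does not distinguish one Gray code from another. For the bit-error probability, the binary reflected Gray code (BRGC) is known to be optimal at high SNR [10], [11]. We prove that it is also the unique maximizer of the GMI.

Sec. II introduces the model, Sec. III states the asymptotic results, Sec. IV treats BICM, and Sec. V concludes. The theorems are proved in the appendices.

## II. Preliminaries

### A. Notation Convention

Logarithms are natural. We write $|\cdot|$ for the Euclidean norm and for cardinality, $t^+=\max(t,0)$, and $\mathrm i$ for the imaginary unit. The standard Gaussian density is $\phi$ in any dimension, and $Q(t)=\int_t^\infty\phi$.

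### B. Model

The constellation $\{x_1,x_2,\dots\}\subset\mathbb R^N$ is finite or countable and has at least two points. Its probabilities are $p_i>0$. Let $d_{ij}\triangleq|x_i-x_j|$, assume that $d\triangleq\inf_{i\ne j}d_{ij}>0$, and put
$$s\triangleq\rho d^2,\qquad s_{ij}\triangleq\rho d_{ij}^2,\qquad L_{ij}\triangleq\log(p_i/p_j).$$
No moment or entropy condition is imposed. By comparing volumes, a ball of radius $R$ contains at most $(1+2R/d)^N$ constellation points. Hence
$$\sup_i\sum_j e^{-\beta d_{ij}^2}<\infty\qquad\text{for every }\beta>0. \tag{3}$$

Let $v_i\triangleq\sqrt\rho\,x_i$ and $a_i(y)\triangleq p_i\phi(y-v_i)$. The conditional entropy and the SEP of the maximum a posteriori detector are
$$H\triangleq\int\sum_i a_i\log\frac{\sum_j a_j}{a_i}\,dy,\qquad S\triangleq\int\Big(\sum_i a_i-\max_i a_i\Big)dy.$$
Keeping only two points in these expressions gives
$$H_{ij}\triangleq\int\Big(a_i\log\frac{a_i+a_j}{a_i}+a_j\log\frac{a_i+a_j}{a_j}\Big)dy,\qquad S_{ij}\triangleq\int\min(a_i,a_j)\,dy.$$
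We define the pairwise sums
$$\bar H\triangleq\sum_{i<j}H_{ij},\qquad \bar S\triangleq\sum_{i<j}S_{ij}.$$
The sum $\bar S$ is the usual union bound. Each term of $\bar H$ is a one-dimensional integral: Appendix A shows that
$$H_{ij}=2\sqrt{p_ip_j}\,e^{-s_{ij}/8}\int_{-\infty}^{\infty}\frac{\cos(L_{ij}\omega)\,e^{-s_{ij}\omega^2/2}}{(1+4\omega^2)\cosh\pi\omega}\,d\omega. \tag{4}$$
Both $H_{ij}$ and $S_{ij}$ are at most $\pi\sqrt{p_ip_j}\,e^{-s_{ij}/8}$, so $\bar H$ and $\bar S$ are finite by (3).

## III. High-SNR Asymptotics

### A. Asymptotics of the MI and SEP

Our main result is the following.

**Theorem 1.** *For every $N$ there is a constant $C_N$ such that, for every constellation in $\mathbb R^N$, every input distribution, and every $\rho$ with $s\ge2$,*
$$1\le\frac{\bar H}{H}\le1+C_N\frac{\log^2 s}{s}, \tag{5}$$
$$1\le\frac{\bar S}{S}\le1+C_N\frac{\log s}{\sqrt s}. \tag{6}$$
*Both orders are optimal. If $C_N$ is replaced by a small enough positive absolute constant, then for every $s\ge2$ each upper bound fails for some three-point input.*

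*Proof:* Given in Appendix B. ∎

An input is called *fixed* if its points and probabilities do not vary with $\rho$. For such inputs the error is much smaller.

**Theorem 2.** *For a fixed input with at least three points, let $r$ be the infimum of the radii of the balls that contain three constellation points. Then $r\ge d/\sqrt3$, and as $\rho\to\infty$,*
$$\bar H-H=O\big(e^{-\rho r^2/2}\big),\qquad -\frac1\rho\log(\bar H-H)\to\frac{r^2}{2}.$$

*Proof:* Given in Appendix C. ∎

In one dimension, keeping only adjacent pairs is more accurate still.

**Theorem 3.** *For any scalar constellation $x_1<\dots<x_M$, any input distribution, and any $\rho>0$,*
$$0\le H-\sum_{i=1}^{M-1}H_{i,i+1}\le\sum_{i,j:\,j\ge i+2}\frac{p_ip_j}{p_{i+1}}\,e^{-\rho(x_{i+1}-x_i)(x_j-x_{i+1})}. \tag{7}$$
*If the input is fixed, then*
$$\lim_{\rho\to\infty}e^{s}\Big(H-\sum_{i=1}^{M-1}H_{i,i+1}\Big)=\sum_{k:\;x_{k+1}-x_k=x_k-x_{k-1}=d}\frac{p_{k-1}p_{k+1}}{p_k}. \tag{8}$$

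*Proof:* Given in Appendix D. ∎

### B. Discussion and Examples

Define polynomials $c_n(L)$ by the Taylor series
$$\frac{\cos L\omega}{(1+4\omega^2)\cosh\pi\omega}=\sum_{n\ge0}c_n(L)\,\omega^{2n}. \tag{9}$$
Thus $c_0=1$ and $c_1=-(L^2+\pi^2+8)/2$.

**Corollary 4.** *The limit (2) holds for every fixed input in $\mathbb R^N$. Suppose also that the distances other than $d$ are bounded away from $d$, as they are for finite constellations and subsets of lattices. Then for every $K\ge1$,*
$$H=\sqrt{\frac{2\pi}{s}}\,e^{-s/8}\Bigg(\sum_{n=0}^{K-1}\frac{(2n-1)!!}{s^n}\sum_{(i,j):\,d_{ij}=d}\sqrt{p_ip_j}\,c_n(L_{ij})+O(s^{-K})\Bigg). \tag{10}$$

*Proof:* By Theorem 2, $H=\bar H+O(e^{-s/6})$; for two points, $H=\bar H$. By (4),
$$\sqrt s\,e^{s/8}H_{ij}\le2\sqrt{2\pi p_ip_j}\;e^{-\rho(d_{ij}^2-d^2)/8}.$$
By (3) and dominated convergence, the sum of this bound over the pairs with $d_{ij}>d$ tends to zero. It does so exponentially fast under the additional hypothesis.

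For the pairs with $d_{ij}=d$, insert the Taylor polynomial of (9) into (4) and use
$$\int\omega^{2n}e^{-s\omega^2/2}\,d\omega=(2n-1)!!\,s^{-n}\sqrt{2\pi/s}.$$
The $2K$th derivative of the left side of (9) is $O((1+|L|)^{2K})$ uniformly on $\mathbb R$. The remainders are summable because $\sqrt{p_ip_j}(1+|L_{ij}|)^{2K}=O(\max(p_i,p_j))$ and each point has at most $3^N$ neighbors at MED. This proves (10). Taking $K=1$ for these pairs proves (2) in general. ∎

In particular, (10) with $K=2$ gives the first correction to (2):
$$\frac{H}{Q(\sqrt s/2)}=\pi\sum_{(i,j):\,d_{ij}=d}\sqrt{p_ip_j}\Big(1-\frac{\pi^2+L_{ij}^2}{2s}\Big)+O(s^{-2}).$$

**Example 1.** Consider equiprobable $M$-ary pulse-amplitude modulation ($M$PAM). Let $H_{\mathrm b}(s)$ be the conditional entropy of an equiprobable binary input with the same MED. Theorem 3 gives
$$I(X;Y)=\log M-\frac{2(M-1)}{M}H_{\mathrm b}(s)-\frac{M-2}{M}e^{-s}+o(e^{-s}).$$

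**Example 2.** For the discrete Gaussian input $x_i=id$, $p_i\propto e^{-\lambda i^2}$, $i\in\mathbb Z$, studied in [5], the limit (2) holds with
$$B=2e^{-\lambda/4}\,\frac{\sum_i e^{-\lambda(i+1/2)^2}}{\sum_i e^{-\lambda i^2}}.$$

**Example 3.** Let the probabilities vary with $\rho$, with $\theta\triangleq L_{ij}/s_{ij}$ in a compact subset of $(-1/2,1/2)$. In (4), replace the cosine by $e^{\mathrm iL_{ij}\omega}$ and move the contour to $\mathbb R+\mathrm i\theta$. No pole is crossed, and we obtain
$$H_{ij}=2\sqrt{\frac{2\pi p_ip_j}{s_{ij}}}\;\frac{e^{-s_{ij}(1+4\theta^2)/8}}{(1-4\theta^2)\cos\pi\theta}\,\big(1+O(s_{ij}^{-1})\big).$$
Hence $H\sim\pi BQ(\sqrt s/2)$ fails, even for two points, once $|L_{12}|$ is of order $\sqrt s$. The relation $H\sim\bar H$ of Theorem 1 remains valid.

Every channel satisfies $H\ge(2\log2)S$ [12], while $H/S\to\pi$ for the fixed inputs of [1]. As a lower bound, the constant $\pi$ holds uniformly.

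**Corollary 5.** *There is a constant $C_N'$ such that every input in $\mathbb R^N$ with $s\ge2$ satisfies*
$$H\ge\pi\Big(1-C_N'\frac{\log^2s}{s}\Big)S.$$

*Proof:* Under the probability density proportional to $\sqrt{a_ia_j}$, the variable $\log(a_i/a_j)$ is Gaussian with mean $L_{ij}$ and variance $s_{ij}$. Therefore $H_{ij}/S_{ij}$ is the mean of the increasing function $\log(1+e^t)+e^t\log(1+e^{-t})$ under the density on $t>0$ proportional to
$$e^{-t/2-t^2/(2s_{ij})}\cosh(L_{ij}t/s_{ij}).$$
The last factor is nondecreasing. By Chebyshev's association inequality, the mean is smallest when $L_{ij}=0$, and there it equals $\pi+O(1/s_{ij})$ by (4). Now sum over pairs, and use (5) and $\bar S\ge S$. ∎

## IV. Application: Binary Labelings for BICM

### A. BICM Model

Consider equiprobable $M$PAM with points $x_1<\dots<x_M$ and $M=2^m$. A labeling $g=(g_1,\dots,g_m)$ is a bijection from the constellation to $\{0,1\}^m$. Its GMI is
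$$G_g\triangleq\sum_{k=1}^m I(g_k(X);Y).$$
Two labelings are *equivalent* if they differ only by permuting and complementing bit positions. Equivalent labelings have the same GMI.

In a Gray code, the labels of $x_i$ and $x_{i+1}$ differ in a single position $t_i$. Up to equivalence, the BRGC is the Gray code with $t_i=1+\operatorname{ord}_2 i$, where $\operatorname{ord}_2 i$ is the exponent of $2$ in $i$.

### B. Optimality of the BRGC

**Theorem 6.** *For every labeling $g$ not equivalent to the BRGC, there are positive integers $\kappa$ and $n$ such that*
$$\lim_{\rho\to\infty}\frac{G_{\mathrm{BRGC}}-G_g}{Q(n\sqrt s/2)}=\frac{2\pi\kappa}{M}. \tag{11}$$
*Consequently, for each $M$ and all sufficiently large $\rho$, the BRGC is the unique maximizer of the GMI up to equivalence.*

*Proof:* Given in Appendix E. ∎

Labelings that are not Gray have $n=1$, and this case of (11) is due to [1]. For Gray codes, the proof gives $n\in\{3,5,9,17,\dots\}$.

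**Example 4.** The 8PAM Gray codes $[0,1,3,2,6,4,5,7]$ and $[0,1,3,7,5,4,6,2]$ tie with the BRGC in [1]. The counting in Appendix E gives $n=3$ and $\kappa=1$ for both. Each therefore loses asymptotically $\frac\pi4Q(3\sqrt s/2)$ nats.

## V. Conclusions

At high SNR, the conditional entropy of a discrete input is a sum of two-point terms, uniformly over the constellation and its probabilities. The worst-case relative error has exact order $\log^2s/s$. For fixed inputs the error is governed by the smallest ball containing three points. The same analysis singles out the BRGC among all labelings of $M$PAM. We have not optimized the constants $C_N$ or computed the SNR threshold in Theorem 6.

## Appendix A: A Random-Set Representation

Let $E_1,E_2,\dots$ be independent exponential variables with mean one. Let $\nu$ be the product of their law and Lebesgue measure $dy\,d\tau$ on $\mathbb R^N\times(0,\infty)$. Define the set of *active* indices
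$$\mathcal A\triangleq\{i:a_i(y)>\tau E_i\}.$$
Given $(y,\tau)$, the indices are active independently, with probabilities $1-e^{-a_i/\tau}$. Since $\sum_ia_i<\infty$, the set $\mathcal A$ is finite almost everywhere.

The next lemma is a probabilistic form of the decomposition of entropy over sets of outcomes studied by Down and Mediano [13]. Dividing weights by exponential variables is the familiar Gumbel perturbation; see, e.g., [14].

**Lemma 7.** *For any function $f$ on the constellation, with $f(\mathcal A)\triangleq\{f(x_i):i\in\mathcal A\}$,*
$$H(f(X)|Y)=\int(|f(\mathcal A)|-1)^+\,d\nu.$$
*Moreover, $H_{ij}=\nu(i,j\in\mathcal A)$.*

*Proof:* Fix $y$. Put $\alpha_b=\sum_{i:f(x_i)=b}a_i$, $\alpha=\sum_b\alpha_b$, and $t=1/\tau$. Then
$$\mathbb E(|f(\mathcal A)|-1)^+=\mathbb E|f(\mathcal A)|-\Pr(\mathcal A\ne\emptyset)=\sum_b\Big[1-e^{-\alpha_bt}-\frac{\alpha_b}{\alpha}(1-e^{-\alpha t})\Big].$$
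Each bracket is nonnegative by concavity, is bounded, and is $O(t^2)$ at zero. By integration by parts and Frullani's integral, its integral against $dt/t^2$ is
$$\alpha_b\int_0^\infty\frac{e^{-\alpha_bt}-e^{-\alpha t}}{t}\,dt=\alpha_b\log\frac{\alpha}{\alpha_b}.$$
Summing over $b$ and integrating over $y$ proves the first claim. The same calculation with only the indices $i$ and $j$ proves the second. ∎

To derive (4), start from the Fourier identity
$$\min(a,b)=\frac2\pi\int\frac{a^{1/2+\mathrm i\omega}\,b^{1/2-\mathrm i\omega}}{1+4\omega^2}\,d\omega,\qquad a,b>0.$$
Apply it in $H_{ij}=\mathbb E\int\min(a_i/E_i,a_j/E_j)\,dy$. All integrals converge absolutely, and (4) follows from
$$\mathbb E\big[E_i^{-1/2-\mathrm i\omega}E_j^{-1/2+\mathrm i\omega}\big]=|\Gamma(\tfrac12+\mathrm i\omega)|^2=\frac{\pi}{\cosh\pi\omega}$$
and
$$\int a_i^{1/2+\mathrm i\omega}a_j^{1/2-\mathrm i\omega}\,dy=\sqrt{p_ip_j}\,e^{\mathrm i\omega L_{ij}-s_{ij}(1/4+\omega^2)/2}.$$

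## Appendix B: Proof of Theorem 1

We prove (5) and (6) together. Put
$$W\triangleq\int(|\mathcal A|-1)^+\,d\nu,\qquad\bar W\triangleq\int\binom{|\mathcal A|}{2}d\nu.$$
By Lemma 7, $(W,\bar W)=(H,\bar H)$. If every $E_i$ is instead set equal to one, integration over $\tau$ gives $(W,\bar W)=(S,\bar S)$. In both cases,
$$\bar W-W=\int_{|\mathcal A|\ge3}\binom{|\mathcal A|-1}{2}d\nu\ge0. \tag{12}$$

Write $D\triangleq\sqrt s$, so that $|v_i-v_j|\ge D$ for $i\ne j$. We bound (12) with two lemmas. The first handles two active points on the same side of $y$.

**Lemma 8.** *For a unit vector $u$ and $t>0$, let $\mathcal F_{u,t}$ be the event that at least two active indices $i$ satisfy $\langle v_i-y,u\rangle\ge t$. Then $\nu(\mathcal F_{u,t})\le e^{-t^2/2}W$.*

*Proof:* Each such index satisfies
$$a_i(y+tu)=a_i(y)\,e^{t\langle v_i-y,u\rangle-t^2/2}\ge e^{t^2/2}a_i(y).$$
Thus the map $(y,\tau,E)\mapsto(y+tu,e^{t^2/2}\tau,E)$ sends $\mathcal F_{u,t}$ into $\{|\mathcal A|\ge2\}$. The map multiplies measures by $e^{t^2/2}$, and $\nu(|\mathcal A|\ge2)\le W$. ∎

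The second lemma handles an active point lying between two others. For an index $k$ and a unit vector $u$, let
$$\mathcal B_k\triangleq\{y:|y-v_k|<D/8\},\qquad\mathcal I^\pm\triangleq\{i:\pm\langle v_i-v_k,u\rangle\ge D/4\}.$$
Let $\mathcal T_{k,u}$ be the event that $y\in\mathcal B_k$, $k\in\mathcal A$, and $\mathcal A$ meets both $\mathcal I^+$ and $\mathcal I^-$.

**Lemma 9.** *Let $\gamma=32(1+\log s)^2/D$ in the entropy case and $\gamma=1+\log s$ in the SEP case. For every unit vector $u$ and $s\ge2$,*
$$\sum_k\nu(\mathcal T_{k,u})\le\Big(\frac{2\log(1+s)}{s}+\frac{16\gamma}{D}\Big)W.$$

*Proof:* It suffices to consider those $k$ for which both $\mathcal I^\pm$ are nonempty. For such $k$, define
$$\ell^\pm(y)\triangleq\sup_{i\in\mathcal I^\pm}\log\frac{a_i(y)}{E_i\,a_k(y)},\qquad\ell_{\min}\triangleq\min(\ell^+,\ell^-),\qquad\ell_{\max}\triangleq\max(\ell^+,\ell^-).$$
By the Borel–Cantelli lemma, $\sup_ip_i/E_i<\infty$ almost surely. Hence the $\ell^\pm$ are finite. They are convex, being suprema of affine functions, and they do not depend on $E_k$.

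Let $\psi(t)\triangleq\mathbb E\min(e^t,1/E_k)$. Then $\psi$ is nondecreasing and $e^{-t}\psi(t)$ is nonincreasing. In the SEP case, $\psi(t)=\min(e^t,1)$. In the entropy case, $\psi(t)=\int_0^{e^t}(1-e^{-1/\sigma})\,d\sigma$. The integrand lies between $1/(1+\sigma)$ and $2/(1+\sigma)$, so in this case
$$\chi\le\psi\le2\chi,\qquad\chi(t)\triangleq\log(1+e^t). \tag{13}$$

The set $\mathcal A$ meets $\mathcal I^\pm$ exactly when $\tau<a_ke^{\ell^\pm}$. Integrating over $\tau$ and $E_k$ gives
$$\nu(\mathcal T_{k,u})=\mathbb E\int_{\mathcal B_k}a_k\,\psi(\ell_{\min})\,dy. \tag{14}$$
In the same way, since the balls $\mathcal B_k$ are disjoint,
$$\sum_k\mathbb E\int_{\mathcal B_k}a_k\,e^{\ell_{\min}}\,dy\le\nu(|\mathcal A|\ge2)\le W. \tag{15}$$
We also have
$$\sum_k\mathbb E\int_{\mathbb R^N}a_k\,\psi(\ell_{\max})\,dy\le\sum_k\nu(k\in\mathcal A,\ |\mathcal A|\ge2)\le2W. \tag{16}$$

We split (14) according to the size of $\ell_{\min}$. Where $\ell_{\min}>\log s$, we have $\psi(\ell_{\min})\le e^{\ell_{\min}}\psi(\log s)/s$. By (15), these parts sum to at most $2W\log(1+s)/s$.

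For the remaining parts, write $y=v_k+z+\xi u$ with $z\perp u$, so that $a_k\,dy=p_k\phi(z)\phi(\xi)\,dz\,d\xi$. Fix $z$ and the $E_i$. As functions of $\xi$, $\ell^+$ has slope at least $D/4$ and $\ell^-$ has slope at most $-D/4$. They therefore cross at a single point $\xi_0$. Let $c$ be the smaller of $\log s$ and their common value there.

Changing variables on each side of $\xi_0$ and using $\phi(\xi)\le1/2$ gives
$$\int_{\ell_{\min}\le\log s}\psi(\ell_{\min})\,\phi(\xi)\,d\xi\le\frac4D\int_{-\infty}^c\psi(t)\,dt. \tag{17}$$
On the set $|\xi-\xi_0|\ge1/2$, which has Gaussian measure at least $1/2$, we have $\ell_{\max}\ge c+D/8$. Hence
$$\int\psi(\ell_{\max})\,\phi(\xi)\,d\xi\ge\tfrac12\,\psi(c+D/8). \tag{18}$$

We claim that, for all $c\le\log s$,
$$\int_{-\infty}^c\psi(t)\,dt\le\gamma\,\psi(c+D/8). \tag{19}$$
In the SEP case, the left side equals $(1+c^+)\psi(c)$, which proves (19). In the entropy case, (19) follows from (13) and the following two estimates.

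- If $c\ge-D/16$, then $\int_{-\infty}^c\chi\le(1+\log s)^2$ and $\chi(c+D/8)\ge D/16$.
- If $c<-D/16$, then $\int_{-\infty}^c\chi\le e^c$ and $\chi(c+D/8)\ge\chi(c+D/16)\ge\frac12e^{c+D/16}\ge e^cD/16$.

Thus the left side of (17) is at most $8\gamma/D$ times the left side of (18). Integrate over $z$ and the $E_i$, sum over $k$, and apply (16). The remaining parts of (14) then sum to at most $16\gamma W/D$. ∎

We now bound (12). Choose a set $\mathcal U$ of at most $9^N$ unit vectors such that every unit vector is within distance $1/4$ of one of them. A maximal $1/4$-separated set has this property. For unit vectors $e$ and $e'$,
$$\langle e,e'\rangle\ge-\tfrac12\quad\Longrightarrow\quad\langle e,u\rangle\ge\tfrac14\text{ and }\langle e',u\rangle\ge\tfrac14\text{ for some }u\in\mathcal U. \tag{20}$$
Indeed, the unit bisector of $e$ and $e'$ has inner product at least $1/2$ with both.

Let $\mathcal G_n$ be the event that at least three active points $v_i$ are at distance at least $nD/8$ from $y$. Among any three unit vectors, two have inner product at least $-1/2$. By (20), $\mathcal G_n\subset\bigcup_{u\in\mathcal U}\mathcal F_{u,nD/32}$.

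Outside $\mathcal G_{n+1}$, the volume bound of Sec. II gives $|\mathcal A|-2\le(1+(n+1)/4)^N\le(n+1)^N$. Since $\mathcal A$ is finite almost everywhere, the sets $\mathcal G_n\setminus\mathcal G_{n+1}$ cover $\mathcal G_1$ up to a null set. Lemma 8 therefore yields
$$\int_{\mathcal G_1}\binom{|\mathcal A|-1}{2}d\nu\le9^NW\sum_{n\ge1}(n+1)^{2N}e^{-n^2s/2048}.$$

Outside $\mathcal G_1$, the condition $|\mathcal A|\ge3$ forces $\mathcal A=\{i,j,k\}$ with $y\in\mathcal B_k$, and the integrand of (12) equals one. Let $e_i$ and $e_j$ be the unit vectors from $v_k$ toward $v_i$ and $v_j$.

- If $\langle e_i,e_j\rangle\ge-1/2$, then (20) gives $u\in\mathcal U$ with $\langle v_l-y,u\rangle\ge D/4-D/8$ for $l=i,j$. So $\mathcal F_{u,D/8}$ occurs.
- Otherwise, (20) applies to $e_i$ and $-e_j$. So $\mathcal T_{k,u}$ occurs for some $u\in\mathcal U$.

By Lemmas 8 and 9,
$$\frac{\bar W-W}{W}\le9^N\Bigg(\sum_{n\ge1}(n+1)^{2N}e^{-n^2s/2048}+e^{-s/128}+\frac{2\log(1+s)}{s}+\frac{16\gamma}{D}\Bigg).$$
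This proves (5) and (6).

It remains to prove optimality. Take the scalar points $v_0=0$ and $v_\pm=\pm D$, with probabilities satisfying $p_\pm=\beta e^{s/2}p_0$. Then $a_\pm/a_0=\beta e^{\pm Dy}$. Embedding this input in $\mathbb R^N$ changes none of the quantities involved. Let $\mathcal J$ be the interval $|y|\le(\log D)/D$, on which $a_0\ge p_0\phi(1)$.

For (5), let $\beta=s$. Since $\log(1+e^t)+e^t\log(1+e^{-t})\le2+|t|$, we have $H_{0\pm}\le p_0(2+\log s+D)$. By (4), $H_{+-}\le\sqrt{2\pi}\,p_0D$. Thus $H\le\bar H=O(p_0D)$.

On $\mathcal J$ we have $a_\pm\ge Da_0$. For $y\in\mathcal J$ and $a_0\le\tau\le Da_0$, all three indices are therefore active with probability at least $(1-e^{-1})^3a_0/\tau$. By (12),
$$\bar H-H\ge2(1-e^{-1})^3\phi(1)\,p_0\frac{\log^2D}{D}.$$
Hence $(\bar H-H)/H$ is at least a positive constant times $\log^2s/s$.

For (6), let $\beta=D$. Then $S_{0\pm}\le p_0$ and $S_{+-}=2p_+Q(D)\le p_0$, so $S\le3p_0$. On $\mathcal J$ we have $a_\pm\ge a_0$, so
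$$\bar S-S=\int\min(a_-,a_0,a_+)\,dy\ge2\phi(1)\,p_0\frac{\log D}{D}.$$
Hence $(\bar S-S)/S$ is at least a positive constant times $(\log s)/\sqrt s$. ∎

## Appendix C: Proof of Theorem 2

For distinct $i,j,k$, put
$$T_{ijk}\triangleq\nu(i,j,k\in\mathcal A)=\mathbb E\int\min_{l\in\{i,j,k\}}\frac{a_l}{E_l}\,dy.$$
Since $1\le\binom{n-1}{2}\le\binom n3$ for $n\ge3$, (12) gives
$$\sup_{i<j<k}T_{ijk}\le\bar H-H\le\sum_{i<j<k}T_{ijk}. \tag{21}$$

Let $z$ and $r_{ijk}$ be the center and radius of the smallest ball containing $x_i,x_j,x_k$. Then
$$9r_{ijk}^2\ge3\sum_l|x_l-z|^2\ge d_{ij}^2+d_{ik}^2+d_{jk}^2. \tag{22}$$
In particular, $r\ge d/\sqrt3$.

The center of a smallest enclosing ball is a convex combination $z=\sum_l\lambda_lx_l$ of the points on its boundary. The identity $\sum_l\lambda_l(x_l-z)=0$ and the triangle inequality give $\lambda_l\le1/2$. Hence $\mathbb E E_l^{-\lambda_l}=\Gamma(1-\lambda_l)\le\sqrt\pi$. Bounding the minimum by the weighted geometric mean, we obtain
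$$T_{ijk}\le\pi^{3/2}\int\prod_la_l^{\lambda_l}\,dy\le\pi^{3/2}\max(p_i,p_j,p_k)\,e^{-\rho r_{ijk}^2/2}.$$
For $\rho\ge1$, (21) and (22) now give
$$\bar H-H\le\pi^{3/2}e^{-(\rho-1)r^2/2}\sum_ip_i\Big(\sum_je^{-d_{ij}^2/18}\Big)^2,$$
which is $O(e^{-\rho r^2/2})$ by (3).

Conversely, restrict $T_{ijk}$ to $E_i,E_j,E_k\le1$ and $|y-\sqrt\rho\,z|\le1$. This gives
$$T_{ijk}\ge c\,e^{-(\sqrt\rho\,r_{ijk}+1)^2/2}$$
with $c>0$ independent of $\rho$. Since $r_{ijk}$ can be taken arbitrarily close to $r$, (21) shows that the exponent is $r^2/2$. ∎

## Appendix D: Proof of Theorem 3

The number $(|\mathcal A|-1)^+$ counts the pairs of successive elements of $\mathcal A$. By Lemma 7,
$$H-\sum_iH_{i,i+1}=\sum_{i,j:\,j\ge i+2}\nu\big(\mathcal A\cap\{i,\dots,j\}=\{i,j\}\big)\ge0. \tag{23}$$
With $k=i+1$, the $(i,j)$ term is at most $\nu(i,j\in\mathcal A,\ k\notin\mathcal A)$, with equality if $j=i+2$. The substitution $t=a_k/\tau$ gives
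$$\nu(i,j\in\mathcal A,\ k\notin\mathcal A)=\int\frac{a_ia_j}{a_k}\,\eta\Big(\frac{a_i}{a_k},\frac{a_j}{a_k}\Big)dy,$$
where
$$\eta(\alpha,\beta)\triangleq\int_0^\infty\frac{1-e^{-\alpha t}}{\alpha t}\,\frac{1-e^{-\beta t}}{\beta t}\,e^{-t}\,dt\le1.$$
Completing the square gives
$$\frac{a_ia_j}{a_k}=\frac{p_ip_j}{p_k}\,e^{-\rho(x_k-x_i)(x_j-x_k)}\,\phi(y-v_i-v_j+v_k), \tag{24}$$
and (7) follows.

After multiplication by $e^s$, a term of (23) tends to zero unless $j=i+2$ and both gaps equal $d$. In that case the Gaussian density in (24) is centered at $v_k$. For fixed $y-v_k$, both $a_i/a_k$ and $a_j/a_k$ tend to zero, so $\eta\to1$. Dominated convergence proves (8). ∎

## Appendix E: Proof of Theorem 6

For $\mathcal V\subset\{1,\dots,M\}$, let $w_g(\mathcal V)$ be the number of bit positions that are not constant on the labels of $\{x_i:i\in\mathcal V\}$. Applying Lemma 7 to each bit gives
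$$G_g=m\log2-\sum_{|\mathcal V|\ge2}w_g(\mathcal V)\,\nu(\mathcal A=\mathcal V). \tag{25}$$
Call $\max\mathcal V-\min\mathcal V$ the *span* of $\mathcal V$, and put $q_n\triangleq(2\pi/M)\,Q(n\sqrt s/2)$.

**Lemma 10.** *Let $\mathcal V$ have span $n\ge1$. As $\rho\to\infty$, the ratio $\nu(\mathcal A=\mathcal V)/q_n$ tends to one if $\mathcal V$ is an interval of integers, and to zero otherwise.*

*Proof:* Let $i=\min\mathcal V$ and $j=\max\mathcal V$. By (4), $\nu(i,j\in\mathcal A)=H_{ij}\sim q_n$. It suffices to show that all but $o(q_n)$ of this measure comes from $\mathcal A=\{i,\dots,j\}$.

A set that extends beyond this interval contains a pair of indices more than $n$ apart. Such sets contribute $O(q_{n+1})=o(q_n)$.

Now let $i<k<j$, and write $v_k=\lambda v_i+(1-\lambda)v_j$. Then
$$a_k=a_i^\lambda a_j^{1-\lambda}e^{s(k-i)(j-k)/2}\ge e^{s/2}\min(a_i,a_j).$$
If $i,j\in\mathcal A$ and $k\notin\mathcal A$, it follows that $\min(E_i,E_j)<e^{-s/2}E_k$. Given the exponential variables, the set of $(y,\tau)$ with $i,j\in\mathcal A$ has measure at most $(E_iE_j)^{-1/2}e^{-n^2s/8}$. Since $\mathbb E[E_i^{-1/2};\,E_i<\varepsilon]\le2\sqrt\varepsilon$, we conclude that
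$$\nu(i,j\in\mathcal A,\ k\notin\mathcal A)=O\big(e^{-s/4-n^2s/8}\big)=o(q_n).\qquad∎$$

By (25) and Lemma 10, (11) follows once we find an $n$ with these two properties:

(i) $w_g(\mathcal V)=w_{\mathrm{BRGC}}(\mathcal V)$ for every set $\mathcal V$ of span less than $n$.

(ii) The sum $\kappa$ of $w_g-w_{\mathrm{BRGC}}$ over the intervals of span $n$ is positive.

If $g$ is not Gray, $n=1$ has both properties. For Gray codes we adapt the labeling-expansion idea of [10], [11].

Let $h\le m$ be the largest integer such that, after a permutation of the bit positions, $t_i=1+\operatorname{ord}_2i$ for all $i$ not divisible by $K\triangleq2^h$. The value $h=0$ always qualifies. Since $g$ is not equivalent to the BRGC, $h<m$.

Split the constellation into $M'\triangleq M/K$ blocks of $K$ consecutive points. Within each block, the lower bits $1,\dots,h$ take all $K$ values and the upper bits are constant. Because labels are distinct, different blocks have different upper bits. Hence the position $t'_c\triangleq t_{cK}$, which changes between blocks $c$ and $c+1$, is an upper bit, and $t'_c\ne t'_{c+1}$. The same statements hold for the BRGC with this $K$.

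For the BRGC, $t'_c=h+1$ for every odd $c$. For $g$, the values $t'_c$ with $c$ odd are not all equal, since otherwise $h$ would not be maximal. In particular, $M'\ge4$.

The lower bits change at the same places in both labelings, so they contribute equally to $w_g$ and $w_{\mathrm{BRGC}}$. A set of span at most $2K$ lies within three consecutive blocks. In either labeling, its upper bits contribute the difference between the indices of the last and first blocks that it meets. Thus (i) holds with $n=2K+1$.

The only intervals of span $2K+1$ that do not lie within three consecutive blocks are
$$\{cK,\dots,(c+2)K+1\},\qquad c=1,\dots,M'-3.$$
On such an interval, the upper bits contribute $2$ if $t'_c=t'_{c+2}$ and $3$ otherwise.

The equality $t'_c=t'_{c+2}$ cannot hold for both $c$ and $c+1$, since blocks $c$ and $c+4$ would then have the same upper bits. It therefore holds for at most $M'/2-1$ values of $c$, and this number is reached only if it holds for every odd $c$. The BRGC reaches this number and $g$ does not. This proves (ii), and hence (11).

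There are finitely many labelings for each $M$, so the last statement of the theorem follows. ∎
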